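# De Giorgi's minimization method for quasilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serra and Tilli proved that the minimizers of De Giorgi's weighted space–time functional converge along subsequences, and that the limit solves the associated hyperbolic equation when the principal part is linear. They left open the case of the $p$-Laplacian. We prove that for $1<p<2$ every limit is a global weak solution of $w_{tt}=\Delta_pw$, for arbitrary data in one dimension and for radial data in every dimension. We prove the same for a class of nondegenerate quasilinear equations with any growth exponent $p>2$.

## 1. The problem and the result

Let $\Sigma:\mathbb R\to[0,\infty)$ be even and convex with $\Sigma(0)=0$, and let $\sigma=\Sigma'$. For a vector $Y$ write $\sigma(Y)=\sigma(|Y|)Y/|Y|$. Fix $\mu\ge0$ and $\ell>1$, and set
$$\mathcal W(y)=\int_{\mathbb R^n}\Big(\Sigma(|\nabla y|)+\frac\mu\ell|y|^\ell\Big)dx,\qquad W=\{y\in L^2(\mathbb R^n):\mathcal W(y)<\infty\}.$$
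Given $w_0,w_1\in W$ and $\varepsilon\in(0,1)$, let $w_\varepsilon$ minimize
$$\int_0^\infty e^{-t/\varepsilon}\Big(\frac{\varepsilon^2}2\|w_{tt}\|_{L^2}^2+\mathcal W(w)\Big)dt$$
among all $w\in H^2_{\rm loc}([0,\infty);L^2)$ with $w(0)=w_0$ and $w_t(0)=w_1$. De Giorgi's problem [DG] asks whether $w_\varepsilon$ converges to a solution of
$$w_{tt}=\operatorname{div}\sigma(\nabla w)-\mu|w|^{\ell-2}w.\tag{1.1}$$

### Previous results

The semilinear case was solved, up to subsequences, by Stefanelli [St1] on finite time intervals and by Serra and Tilli [ST1] on the half-line.

Serra and Tilli [ST2, Theorem 2.4] then treated general functionals $\mathcal W$. Their hypothesis (H1) requires that $\mathcal W$ be weakly lower semicontinuous on $L^2$, that $W$ be a Banach space with dense embeddings $C_c^\infty\hookrightarrow W\hookrightarrow L^2$, and that the Gâteaux derivative satisfy $\|\nabla\mathcal W\|_{W'}\le C(1+\mathcal W^\theta)$ with $0<\theta<1$. Under (H1), minimizers exist, and every sequence $\varepsilon_i\to0$ has a subsequence along which
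$$w_{\varepsilon_i}\rightharpoonup w\quad\text{in }H^1((0,T);L^2)\text{ for every }T.\tag{1.2}$$
The limit attains both initial conditions and satisfies
$$\tfrac12\|w_t(t)\|_{L^2}^2+\mathcal W(w(t))\le\tfrac12\|w_1\|_{L^2}^2+\mathcal W(w_0)\quad\text{for a.e. }t.\tag{1.3}$$

They show that $w$ solves the equation only when $\mathcal W$ is quadratic in the highest derivatives [ST2, Theorem 2.6]. For $\Sigma=|u|^p/p$ with $p\ne2$ they state this as an open problem. They note that a positive answer would settle the long-standing question of global existence of weak solutions [ST2, §7, Example 4]; see also [Te]. Later work adds forcing [TT, MP], nonlinear damping [ABMS] and manifold constraints [GW], always with a linear principal part. A survey is [St2].

For the equation itself in one dimension, compensated compactness gives global weak solutions for smooth $\sigma$ with $\sigma'>0$ and at most one inflection point, under suitable further hypotheses [Di, Li, Sh, SS, Gr]. This excludes the $p$-Laplacian. For $p>2$ there are local existence results [Dr], and global results for solutions with $w_x\ge0$ [LS].

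### The new result

Write $[y]=(1+y^2)^{1/2}$, and write $A\simeq B$ if $C^{-1}B\le A\le CB$. We consider two cases.

**(A)** $\Sigma(u)=|u|^p/p$ with $1<p<2$, so that $\operatorname{div}\sigma(\nabla w)=\Delta_pw$.

**(B)** $\Sigma$ is smooth, $u\sigma''(u)>0$ for $u\neq0$, and for some $p>2$ we have $\sigma'\simeq[u]^{p-2}$ and $|\sigma^{(j)}|\le C_j[u]^{p-1-j}$ for all $j$.

Case (B) includes $\Delta w+\Delta_4w$, and $\operatorname{div}\big((1+|\nabla w|^2)^{(p-2)/2}\nabla w\big)$ for every $p>2$.

Hypothesis (H1) holds in both cases. For (A) see [ST2, §7]. In case (B) we have $\Sigma\simeq u^2+|u|^p$ and $|\sigma|\le C(|u|+|u|^{p-1})$, so the verification is the same as for a sum of powers [ST2, Remarks 2.1 and 2.3].

**Theorem 1.** *Assume (A) or (B), and let $w_0,w_1\in W$. If $n\ge2$, assume that $w_0$ and $w_1$ are radial. Then every limit $w$ in (1.2) solves (1.1) in the sense of distributions on $(0,\infty)\times\mathbb R^n$. In particular, the Cauchy problem has a global weak solution satisfying (1.3).*

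*Moreover, $(\partial_tw_{\varepsilon_i},\nabla w_{\varepsilon_i})\to(w_t,\nabla w)$ locally in measure. This holds on $\{\nabla w\neq0\}$ in case (A), and on all of $(0,\infty)\times\mathbb R^n$ in case (B).*

There is no smallness, sign or additional regularity assumption, and the conclusion holds beyond shock formation. To my knowledge, the convergence of De Giorgi's method is new in both cases, and in case (A) the existence of global weak solutions is itself new, even for $n=1$. The theorem does not cover nonradial data for $n\ge2$, the degenerate operator $\Delta_p$ with $p>2$, or uniqueness of the limit.

### Method

The proof has three new ingredients.

1. The Euler–Lagrange operator factors as $L^2$, where $L=\partial_t-\varepsilon\partial_t^2$. Hence $(\partial_xw_\varepsilon,Lw_\varepsilon)$ solves the elasticity system with an identity viscosity *in time*. This gives an exact balance law for each entropy (§2).
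2. In case (A) the entropies we need have unbounded Hessians. We control them with one explicit convex entropy (§3).
3. In case (A) we prove a dichotomy: the Young measure is a Dirac mass, or else its mean strain and mean stress both vanish (§4). Either alternative identifies the limit.

The second alternative reflects a real failure of compactness. Take nonconstant periodic solutions of $T''=-\sigma(T)$ and $\sigma(X')'=-X$. In case (A), the functions $\delta\,T(t/\delta)X(x/\delta)$ are $C^1$ solutions of $w_{tt}=\Delta_pw$ whose gradients oscillate as $\delta\to0$. Compare [GR].

The framework is that of Tartar, Murat and DiPerna [Ta, Mu, Di]. Entropies supported in half-planes go back to Serre [Se]; see also [Sh, PT]. Step 2 of §4 adapts an argument of Lions, Perthame and Tadmor [LPT]. Section 5 uses Lax's high-frequency entropies in the spirit of [Se, Sh, SS].

## 2. The minimizers solve a viscous system

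The minimizer is unique by strict convexity, so it is radial if the data are. Let $x$ denote the space variable if $n=1$ and the radius if $n\geq2$. Accordingly let $\Omega=(0,\infty)\times\mathbb R$ or $\Omega=(0,\infty)^2$. In this section we write $w$ for $w_\varepsilon$ and set
$$u=w_x,\quad v=Lw,\quad c=\sqrt{\sigma'(u)},\quad z=\int_0^u\sqrt{\sigma'},\quad r=v+z,\quad s=v-z.$$
We use $(u,v)$, $(z,v)$ and $(r,s)$ interchangeably as coordinates on the state plane. We have $z^2\simeq\Sigma(u)$, and by Cauchy–Schwarz
$$(\sigma(u_1)-\sigma(u_2))(u_1-u_2)\ge(z(u_1)-z(u_2))^2.\tag{2.1}$$
In case (A) put $a=\frac1p-\frac12\in(0,\frac12)$. Then, with positive constants $\kappa,\kappa_1,\kappa_2$,
$$c=\kappa|r-s|^{-2a},\qquad u=\kappa_1|r-s|^{2a}(r-s),\qquad\sigma=\kappa_2|r-s|^{-2a}(r-s).\tag{2.2}$$

### 2.1 Uniform estimates

We use the following bounds from [ST2], where $\|\cdot\|$ is the $L^2$ norm and $t\ge0$ is arbitrary:
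$$\|w_t(t)\|\le C,\quad\|w(t)\|\le C(1+t),\quad\int_t^{t+\varepsilon}\mathcal W(w)\le C\varepsilon,\quad\varepsilon\int_0^\infty\|w_{tt}\|^2\le C.\tag{2.3}$$
The first three are in Theorem 2.4(a) there. For the last, put $D(t)=\frac{\varepsilon^2}2\|w_{tt}(\varepsilon t)\|^2$. By Theorem 4.8 of [ST2] and its proof, the approximate energy $E_\varepsilon$ satisfies $0\le E_\varepsilon\le C$ and $E_\varepsilon'(\tau)\le-3\int_\tau^\infty e^{\tau-t}D(t)\,dt$. Integrating gives $\int_0^\infty(1-e^{-t})D\le C$, and Lemma 3.4 there gives $\int_0^\infty e^{-t}D\le C$.

For functions of $t$ with values in a Hilbert space, put
$$\mathcal B(y,\varphi)=\int(y_{tt},\varphi+2\varepsilon\varphi_t+\varepsilon^2\varphi_{tt})\,dt.$$
This is the weak form of $L^2y$. Varying $w$ in the direction $e^{t/\varepsilon}\varphi$ gives
$$\mathcal B(w,\varphi)+\int\!\!\int_{\mathbb R^n}\big(\sigma(\nabla w)\cdot\nabla\varphi+\mu|w|^{\ell-2}w\varphi\big)=0\tag{2.4}$$
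for every $\varphi\in H^2((0,\infty);L^2)$ with compact support in time and $\int\mathcal W(\varphi)\,dt<\infty$.

For $\chi\in C_c^\infty(0,\infty)$, integration by parts gives
$$\mathcal B(y,\chi y)=\int\Big(\varepsilon^2\chi\|y_{tt}\|^2-(\chi+3\varepsilon\chi'+2\varepsilon^2\chi'')\|y_t\|^2+\tfrac12(\chi''+2\varepsilon\chi'''+\varepsilon^2\chi'''')\|y\|^2\Big)dt.\tag{2.5}$$

**Lemma 2.** *For every compact interval $I\subset(0,\infty)$, uniformly in $\varepsilon$,*
$$\sup_I\|z\|^2+\int_I\big(\|v\|^2+\varepsilon\|v_t\|^2+\varepsilon\|z_t\|^2\big)dt\le C_I.$$

*Proof.* Let $y=(w(\cdot+h)-w)/h$ be a difference quotient in time. Subtract (2.4) from its time translate and test with $\chi y$, where $\chi\ge0$. The zero-order term contributes a nonnegative amount. By (2.1), (2.5) and (2.3),
$$\int\chi\Big(\varepsilon^2\|y_{tt}\|^2+h^{-2}\|z(t+h)-z(t)\|^2\Big)dt\le C_\chi/\varepsilon.$$
Letting $h\to0$ bounds $\varepsilon^3\int_I\|w_{ttt}\|^2$ and $\varepsilon\int_I\|z_t\|^2$. Since $v=w_t-\varepsilon w_{tt}$, the bounds on $v$ follow from (2.3).

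Finally, for $t\in I$ there is $t'\in[t,t+\varepsilon]$ with $\|z(t')\|\le C$, and $\|z(t)-z(t')\|^2\le\varepsilon\int_t^{t'}\|z_t\|^2\le C_I$. ∎

By the one-dimensional Sobolev embedding, $w$ is locally bounded on $\Omega$, uniformly in $\varepsilon$. Using $x^{1-n}\varphi$ as a test function in (2.4), we obtain on $\Omega$
$$Lu=v_x,\qquad Lv=\sigma(u)_x+F,\qquad F=\frac{n-1}x\sigma(u)-\mu|w|^{\ell-2}w.\tag{2.6}$$
Both $\sigma(u)$ and $F$ are bounded in $L^{p'}_{\rm loc}(\Omega)$ uniformly in $\varepsilon$, where $p'=p/(p-1)$. Integrals over $\Omega$ are taken with respect to $dx\,dt$.

### 2.2 Regularity for fixed $\varepsilon$

**Lemma 3.** *For each $\varepsilon$ we have $u\in L^\infty_{\rm loc}(\Omega)$, $u_{tt}\in L^2_{\rm loc}(\Omega)$ and $u,z,v\in H^1_{\rm loc}(\Omega)$.*

*Proof.* Here constants may depend on $\varepsilon$. Let $\zeta(t)$ be a cutoff. From (2.5) and the identity $\int\zeta^2\|y_t\|^2=-\int\zeta^2(y_{tt},y)+\frac12\int(\zeta^2)''\|y\|^2$ we get
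$$\mathcal B(y,\zeta^4y)\ge\frac{\varepsilon^2}2\int\zeta^4\|y_{tt}\|^2-C\int_{\operatorname{supp}\zeta}\|y\|^2.\tag{2.7}$$

*Case (B).* Here $\nabla w$ is square integrable over $\mathbb R^n$, locally in time, and $Y\mapsto\sigma(Y)$ is uniformly monotone. Let $y$ be a difference quotient of $w$ in a coordinate direction of $\mathbb R^n$. Test the corresponding difference of (2.4) with $\zeta^4y$. By (2.7), $\nabla w_{tt}$ and $\nabla^2w$ are locally square integrable. So $u_{tt},u_x\in L^2_{\rm loc}(\Omega)$.

*Case (A).* Let $\delta_hg=g(t,x+h)-g(t,x)$ and $y=\delta_hw$, and let $\omega(x)$ be a cutoff. Test $L^2w=\sigma_x+F$ with $\delta_{-h}(\zeta^4\omega^2y)$:
$$\mathcal B(\omega y,\zeta^4\omega y)+\iint\zeta^4\omega^2\,\delta_h\sigma\,\delta_hu=\iint\zeta^4\big(F\,\delta_{-h}(\omega^2y)-\sigma\,\delta_{-h}(2\omega\omega'y)\big).$$
Since $\sigma,F\in L^{p'}_{\rm loc}$, the right side is at most $C|h|\big(\|\zeta^2\omega\,\delta_hu\|_{L^p}+|h|\big)$.

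By (2.2), $|\delta_hu|\le C(|z|+|z(t,x+h)|)^{2a}|\delta_hz|$. As $1/p=a+1/2$, Hölder's inequality gives $\|\zeta^2\omega\,\delta_hu\|_{L^p}\le C\|\zeta^2\omega\,\delta_hz\|_{L^2}$. With (2.1) and (2.7) we conclude that, for rectangles $Q'\Subset Q\Subset\Omega$ and small $h$,
$$\|\delta_hw_{tt}\|_{L^2(Q')}+\|\delta_hz\|_{L^2(Q')}\le C\big(|h|+\|\delta_hw\|_{L^2(Q)}\big).\tag{2.8}$$

All spaces in this paragraph are local. Since $u\in L^\infty_tL^p_x$, Young's convolution inequality gives $\|\delta_hw\|_{L^2(Q)}\le C|h|^{1-a}$. As $1-a>1/2$, (2.8) and the fractional Sobolev embedding give $z\in L^2_tL^\infty_x$. Since also $z\in L^\infty_tL^2_x$, we get $z\in L^4$, and hence $u\in L^2$ because $u^2\simeq|z|^{4/p}$. Now the right side of (2.8) is $O(|h|)$, so $u_{tt},z_x\in L^2$. Thus $z\in H^1$, and $z$ lies in every $L^\beta$ with $\beta<\infty$. Therefore $u_x=C|z|^{2a}z_x\in L^\beta$ for every $\beta<2$.

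*Conclusion.* In both cases $u_t\in L^2_{\rm loc}$ by interpolation, and $u,u_t,u_{tt},u_x\in L^\beta_{\rm loc}$ for some $\beta>3/2$. Such a function of two variables is locally bounded. This is the parabolic Sobolev embedding [LSU, Ch. II, Lemma 3.3], with the roles of $t$ and $x$ exchanged. Hence both $u$ and $z$ belong to $H^1_{\rm loc}$. Finally $v_x=Lu\in L^2_{\rm loc}$. ∎

### 2.3 The entropy balance

An *entropy pair* is a pair $P=(\eta,q)$ of functions of $(u,v)$ such that $\partial_v^jP$ is continuous on $\mathbb R^2$ for all $j\ge0$ and, for $u\ne0$,
$$\eta_u=-q_v,\quad q_u=-\sigma'\eta_v;\qquad\text{equivalently,}\quad q_r=-c\eta_r,\quad q_s=c\eta_s.\tag{2.9}$$
Then $\eta$ and $\psi:=\eta_v$ are $C^1$ in $(u,v)$, and hence in $(r,s)$. We call $P$ *tame* if $\partial_v^2P$ and $\partial_v^3P$ are bounded on every strip $\{|u|\le M\}$.

**Lemma 4.** *For every tame pair, in distributions on $\Omega$,*
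$$\partial_t\eta+\partial_xq-\varepsilon\partial_t^2\eta=-\varepsilon(\psi_r\,r_t^2+\psi_s\,s_t^2)+\psi F.\tag{2.10}$$

*Proof.* Let $\varphi\in C_c^\infty(\Omega)$. By Lemma 3, $\varphi\psi\in H^1$, so the second equation of (2.6) gives
$$\iint\big(v_t\varphi\psi+\varepsilon v_t\,\partial_t(\varphi\psi)+\sigma\,\partial_x(\varphi\psi)-F\varphi\psi\big)=0.$$
The first equation holds a.e. Multiplying it by $\varphi\eta_u$ and integrating the term with $u_{tt}$ by parts gives
$$\iint\big(\varphi\eta_u(u_t-v_x)+\varepsilon\varphi_t\eta_uu_t+\varepsilon\varphi(\psi_vz_t^2+\psi_uu_tv_t)\big)=0.$$
To justify this when $\sigma'$ is singular, replace $\eta_u$ by the $C^1$ function $\eta_u(0,v)+\int_0^u\min(\sigma',N)\,\psi_v\,du'$ and let $N\to\infty$. Dominated convergence applies because $\min(\sigma',N)u_t^2\uparrow z_t^2$ a.e.

The function $q+\sigma\psi$ is $C^1$, with partial derivatives $\sigma\psi_u$ and $\sigma\psi_v-\eta_u$. Hence $\sigma\,\partial_x\psi-\eta_uv_x=\partial_x(q+\sigma\psi)$. Add the two identities and use
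$$\psi_v(v_t^2+z_t^2)+2\psi_zz_tv_t=\psi_rr_t^2+\psi_ss_t^2.\qquad∎$$

### 2.4 The commutation relation

Take a sequence as in (1.2). By Lemma 2, a subsequence of $(z,v)$ generates a Young measure $\nu_{t,x}$, with finite second moments for a.e. $(t,x)$. We write $\langle\cdot\rangle$ for integration against it. It represents the weak limits of all continuous functions of subquadratic growth in $(z,v)$, including $u$ and $\sigma(u)$.

Call a tame pair *admissible* if, along the sequence:

1. $P(u,v)$ is bounded in $L^\alpha_{\rm loc}$ for some $\alpha>2$;
2. the right side of (2.10) is bounded in $L^1_{\rm loc}$;
3. $\varepsilon\,\partial_t\eta\to0$ in $L^\beta_{\rm loc}$ for some $\beta\in(1,2)$.

For such a pair, $\partial_t\eta+\partial_xq$ is bounded in $W^{-1,\alpha}_{\rm loc}$ and precompact in $W^{-1,\beta}_{\rm loc}$. By interpolation it is precompact in $H^{-1}_{\rm loc}$ (Murat's lemma).

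The div–curl lemma [Mu, Ta] says that the determinant of two weakly convergent planar $L^2$ fields passes to the limit if their divergences are precompact in $H^{-1}_{\rm loc}$. Hence any two admissible pairs satisfy, at a.e. point of $\Omega$,
$$\langle\det(P,P')\rangle=\det(\langle P\rangle,\langle P'\rangle).\tag{2.11}$$

## 3. Case (A): admissible entropies

### 3.1 A weighted dissipation estimate

**Lemma 5.** *For every compact $K\subset\Omega$, uniformly in $\varepsilon$,*
$$\varepsilon\iint_K\big([r]^{a-2}[s]^a\,r_t^2+[s]^{a-2}[r]^a\,s_t^2\big)\le C_K.$$

*Proof.* Using principal branches, let
$$\psi^*=\operatorname{Im}\big((1+ir)^a(1+is)^a\big).$$
Direct differentiation gives $(r-s)\psi^*_{rs}+a(\psi^*_r-\psi^*_s)=0$. By (2.2), this is the equation $\psi^*_{uu}=\sigma'\psi^*_{vv}$ for $u\neq0$. Since $\psi^*$ is smooth and even in $z$, the derivative $\psi^*_u=c\psi^*_z=O(|z|^{1-2a})$ vanishes at $u=0$. Therefore
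$$q^*=-\int_0^u\sigma'\psi^*\,du',\qquad\eta^*=\int_0^v\psi^*|_{u=0}\,dv'-\int_0^uq^*_v\,du'$$
define a tame entropy pair with $\eta^*_v=\psi^*$.

We have $|\psi^*|\le C(1+|z|+|v|)^{2a}$, so $|q^*|\le C(1+|z|+|v|)$. On $\{v=0\}$ we have $|\psi_v^*|\le1$, so $|\eta^*|\le\Sigma(u)$ there. Integrating in $v$ gives $|\eta^*|\le C(1+z^2+v^2)$.

Thus $\eta^*$, $q^*$ and $\psi^*F$ are bounded in $L^1_{\rm loc}$. Testing (2.10) with a cutoff $\varphi\ge0$ gives
$$\varepsilon\iint\varphi(\psi_r^*r_t^2+\psi_s^*s_t^2)\le C.$$
By concavity of the cosine on $[-\frac\pi2,\frac\pi2]$,
$$\psi^*_r=a[r]^{a-1}[s]^a\cos\big(a\arctan s-(1-a)\arctan r\big)\ge a(1-a)[r]^{a-2}[s]^a.$$
The symmetric bound holds for $\psi^*_s$. ∎

### 3.2 Kernels supported in half-planes

Let $\gamma=\cos\pi a>0$. Put $m(y)=|y|^a$ for $y\le0$ and $m(y)=\gamma y^a$ for $y>0$, and define
$$J(y)=\kappa\int_{-\infty}^y|1-\tau|^{-2a}m'(\tau)\,d\tau.$$
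Euler's reflection formula gives $\mathrm B(a,a)=2\gamma\,\mathrm B(a,1-2a)$ for the beta function. Hence
$$J(+\infty)=\kappa a\big(-\mathrm B(a,a)+2\gamma\,\mathrm B(a,1-2a)\big)=0.$$
Since $J$ decreases on $(-\infty,0)$ and increases on $(0,\infty)$, it is bounded and strictly negative. Also $J'(y)=y^{-2}J'(1/y)$, so
$$J(y)+J(1/y)=J(0)\qquad(y\ne0).\tag{3.1}$$

Define
$$(e,j)(r,s)=\big(r^am(s),\,J(s/r)\big)\ \text{ for }r>0,\qquad(e,j)(r,s)=(0,0)\ \text{ for }r\le0.$$
This pair is continuous except at the origin, because $J(\pm\infty)=0$. Using $ym'(y)=am(y)$, one checks that $j_r=-ce_r$ and $j_s=ce_s$ away from the axes and the diagonal. The derivatives of $e$ are locally integrable, so (2.9) holds in distributions on $\{r\ne s\}$.

For $\xi\in\mathbb R$, the symmetries of (2.9) give four kernels:
$$R^\pm_\xi=(e,j)\big(\pm(r-\xi),\pm(s-\xi)\big),\qquad S^\pm_\xi=(e,-j)\big(\pm(s-\xi),\pm(r-\xi)\big).$$

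**Lemma 6.** *If $P_\xi$ is one of these four families and $\phi\in C_c^\infty(\mathbb R)$, then $(\eta,q)=\int\phi(\xi)P_\xi\,d\xi$ is admissible.*

*Proof.* The integral is a convolution in $v$, so it defines an entropy pair, and applying $\partial_v$ replaces $\phi$ by $\phi'$. The product form of $e$ gives
$$|q|\le C,\quad|\eta|\le C[r]^a[s]^a,\quad|\eta_r|\le C[r]^{a-1}[s]^a,\quad|\eta_s|\le C[r]^a[s]^{a-1}.\tag{3.2}$$
The same bounds hold for all $v$-derivatives of the pair, so it is tame. Condition 1 holds with $\alpha=1/a$. By Lemma 2, condition 3 holds with $\beta=2/(1+a)$.

For condition 2, we claim that
$$|\psi_r|\le C\big(1+[r]^{a-2}[s]^a\big).$$
Let $\operatorname{supp}\phi\subset[-M,M]$. If $|r|\le2M$ or $|s|\le2M$, the claim follows from (3.2) applied to $\psi$. Otherwise the kernel is smooth for $\xi\in\operatorname{supp}\phi$. Differentiating it twice bounds $\psi_r=\eta_{rr}+\eta_{rs}$ by $C([r]^{a-2}[s]^a+[r]^{a-1}[s]^{a-1})$, which proves the claim.

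The symmetric bound holds for $\psi_s$. Lemmas 2 and 5 now control the quadratic terms in (2.10). Finally, $\psi$ and $F$ are both bounded in $L^2_{\rm loc}$. ∎

Given a probability measure $\nu$ on the state plane, call $\xi$ *regular* if $\nu\{r=\xi\}=\nu\{s=\xi\}=0$. All but countably many $\xi$ are regular.

Apply (2.11) to the countable family of pairs obtained from mollifiers $\phi$ with rational centres and radii. Then let the mollifiers concentrate. By dominated convergence, for a.e. $(t,x)$ the measure $\nu=\nu_{t,x}$ has the following property:

**(C)** Relation (2.11) holds for any two of the kernels $R^\pm_\xi,S^\pm_{\xi'}$ with regular parameters.

## 4. Case (A): the Young measure

**Proposition 7.** *Let $\nu$ be a probability measure with finite second moments in $(r,s)$ that satisfies (C). Then either $\nu$ is a Dirac mass, or $\langle u\rangle=\langle\sigma(u)\rangle=0$.*

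*Proof.* Property (C) is invariant under $(r,s)\mapsto(-r,-s)$, under $(r,s)\mapsto(s,r)$, and under translations in $v$. Let $r_-,r_+$ be the essential infimum and supremum of $r$ with respect to $\nu$, possibly infinite. Define $s_\pm$ likewise. Suppose that $\nu$ is not a Dirac mass. By symmetry we may assume $r_-<r_+$.

**Step 1: a common direction.** For regular $\xi\in(r_-,r_+)$, both vectors $\langle R^\pm_\xi\rangle$ have a positive first component and a negative second component. If $\xi_1\le\xi_2$, then at each point one of $R^-_{\xi_1}$ and $R^+_{\xi_2}$ vanishes. By (C), their means are parallel. Hence there is $\lambda>0$ such that
$$\langle R^\pm_\xi\rangle\parallel(1,-\lambda)\quad\text{for all regular }\xi\in(r_-,r_+).\tag{4.1}$$

**Step 2: $r$ and $s$ have the same range.** For $s<\xi<r$ put $\theta=(r-\xi)/(r-s)$. The substitution $\vartheta=1/(1-\tau)$ in the definition of $J$ shows that $(\eta,q)=R^+_\xi$ is given by
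$$c\eta=\kappa a\int_0^\theta(1-2\vartheta)\big(\vartheta(1-\vartheta)\big)^{a-1}d\vartheta,\qquad-q=\kappa a\int_0^\theta\big(\vartheta(1-\vartheta)\big)^{a-1}d\vartheta.$$
So $-c\eta/q$ is a weighted mean of $1-2\vartheta$ over $(0,\theta)$, and it is strictly decreasing in $\theta$.

Suppose $s_+<r_+$, and choose regular parameters with $\max(r_-,s_+)<\xi_1<\xi_2<r_+$. Then $\det(R^+_{\xi_1},R^+_{\xi_2})$ has one strict sign $\nu$-a.e. on $\{r>\xi_2\}$ and vanishes elsewhere. That set has positive measure. But the mean of the determinant is zero by (C) and (4.1), a contradiction.

Thus $r_+\le s_+$, and by symmetry $s_-\le r_-$. In particular $s_-<s_+$. We may therefore exchange $r$ and $s$, and conclude that
$$(r_-,r_+)=(s_-,s_+)=:I.$$
There is also $\lambda'>0$ such that
$$\langle S^\pm_\xi\rangle\parallel(1,\lambda')\quad\text{for all regular }\xi\in I.\tag{4.2}$$

**Step 3: $I$ is bounded.** Put $\Pi_\xi=(r-\xi)(s-\xi)$. Let $\rho_\xi=\gamma|\Pi_\xi|^a$ where $\Pi_\xi>0$, and $\rho_\xi=|\Pi_\xi|^a$ elsewhere. Let $\mathcal J_\xi=J\big(\frac{s-\xi}{r-\xi}\big)$. By (3.1), where $\Pi_\xi\ne0$,
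$$R^+_\xi+R^-_\xi=(\rho_\xi,\mathcal J_\xi),\qquad S^+_\xi+S^-_\xi=(\rho_\xi,\mathcal J_\xi-J(0)).$$
Take means and use (4.1) and (4.2). For regular $\xi\in I$ this gives
$$\langle\rho_\xi\rangle=\frac{-J(0)}{\lambda+\lambda'},\qquad\langle\mathcal J_\xi\rangle=\frac{\lambda J(0)}{\lambda+\lambda'}.\tag{4.3}$$
By Fatou's lemma, $\langle\rho_\xi\rangle\to\infty$ as $|\xi|\to\infty$. So $I$ is bounded. After a translation in $v$ we have $I=(-d,d)$, and $\nu$ is supported in $\{|r|,|s|\le d\}$.

**Step 4: derivatives of the mean fluxes.** By (2.2) and scaling, the integral $\int_{\mathbb R}|\sigma||\Pi_\xi|^{a-1}d\xi$ has the same finite value for all $r\ne s$. We take the integrand to be zero when $r=s$. By Fubini's theorem, the following functions of $\xi$ belong to $L^1(\mathbb R)$:
$$A_+=\langle\sigma|\Pi_\xi|^{a-1}1_{r,s>\xi}\rangle,\qquad A_0=\langle\sigma|\Pi_\xi|^{a-1}1_{\Pi_\xi<0}\rangle,\qquad A_-=\langle\sigma|\Pi_\xi|^{a-1}1_{r,s<\xi}\rangle.$$

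Let $(\eta_\xi,q_\xi)$ be any of the four kernels. For $r\ne s$ the function $\xi\mapsto q_\xi$ is absolutely continuous, and (2.9) gives
$$\partial_\xi q_\xi=-ac\,(r-s)\frac{\eta_\xi}{\Pi_\xi}=-\kappa_3\,\sigma\frac{\eta_\xi}{\Pi_\xi},\qquad\kappa_3=a\kappa/\kappa_2.$$
For $r=s$, the fluxes (second components) of $R_\xi^++R_\xi^-$, of $R_\xi^++S_\xi^+$ and of $R_\xi^-+S_\xi^-$ are a.e. constant in $\xi$.

Let $Y_\pm(\xi)$ be the mean flux of $R^\pm_\xi+S^\pm_\xi$. It follows that, in distributions on $\mathbb R$,
$$\frac d{d\xi}\langle\mathcal J_\xi\rangle=-\kappa_3\big(\gamma(A_++A_-)-A_0\big),\qquad Y_\pm'=-\kappa_3(2\gamma A_\pm-A_0).\tag{4.4}$$

**Step 5: the mean stress vanishes.** For $\operatorname{Im}\zeta>0$ define, with principal branches,
$$G(\zeta)=\big\langle\sigma\,(\zeta-r)^{a-1}(\zeta-s)^{a-1}\big\rangle,\qquad\Theta(\zeta)=(\zeta-d)^{\frac12-a}(\zeta+d)^{\frac12-a}G(\zeta).$$
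At $\zeta=\xi+i\tau$, the integrand of $G$ is dominated by $|\sigma||\Pi_\xi|^{a-1}$. Therefore, as $\tau\downarrow0$, $G(\cdot+i\tau)$ converges in $L^1(\mathbb R)$ to
$$G_0=A_--e^{i\pi a}A_0+e^{2i\pi a}A_+.$$
The boundary values of $\Theta$ are real almost everywhere:

- For $\xi>d$, we have $G_0=A_-$ and the prefactor is positive.
- For $\xi<-d$, we have $G_0=e^{2i\pi a}A_+$ and the prefactor has argument $\pi-2\pi a$.
- For $\xi\in I$, (4.3) and (4.4) give $\operatorname{Re}(e^{-i\pi a}G_0)=\gamma(A_++A_-)-A_0=0$. The prefactor has argument $\frac\pi2-\pi a$.

These boundary values are attained in $L^1_{\rm loc}$, so $\Theta$ extends by Schwarz reflection to an entire function. Since $\nu$ has compact support, $\zeta\,\Theta(\zeta)\to\langle\sigma\rangle$ as $|\zeta|\to\infty$. Liouville's theorem gives $\Theta\equiv0$. Hence $\langle\sigma\rangle=0$ and $G_0=0$.

**Step 6: the mean strain vanishes.** The imaginary and real parts of $e^{-i\pi a}G_0=0$ give $A_+=A_-$ and $A_0=2\gamma A_\pm$. By (4.4), $Y_+$ and $Y_-$ are a.e. constant. Since $Y_\pm(\xi)=0$ for $\pm\xi>d$, both vanish a.e.

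By (4.1) and (4.2), this means that for a.e. $\xi\in I$ and both signs,
$$\lambda\langle\rho_\xi1_{\pm(r-\xi)>0}\rangle=\lambda'\langle\rho_\xi1_{\pm(s-\xi)>0}\rangle.$$
Adding the two identities gives $\lambda=\lambda'$. The identity with the plus sign then becomes
$$\big\langle\operatorname{sgn}(r-s)\,|\Pi_\xi|^a\,1_{\Pi_\xi<0}\big\rangle=0.$$
Integrating over $\xi\in I$ gives $\mathrm B(a+1,a+1)\,\langle|r-s|^{2a}(r-s)\rangle=0$. By (2.2), $\langle u\rangle=0$. ∎

## 5. Case (B)

Put $b=\frac1{4c}\frac{dc}{dz}=\sigma''/(8c^3)$. The hypotheses give
$$zb>0\ \text{ for }z\ne0,\qquad|\partial_z^jb|\le C_j[z]^{-1-j},\qquad c\simeq[z]^{1-2/p}.$$
In the unknowns $f=(c\eta-q)/\sqrt c$ and $g=(c\eta+q)/\sqrt c$, system (2.9) reads
$$f_s=-bg,\qquad g_r=bf.$$
For two pairs we have $2\det(P_1,P_2)=f_1g_2-f_2g_1$.

Let $\mathcal P$ be the space of smooth entropy pairs for which $\partial_v^j\eta$ and $c^{-1}\partial_v^jq$ are bounded for every $j\ge0$. Equivalently, $\partial_v^j(f,g)=O(\sqrt c)$ for every $j$. For such pairs, $\eta$ and $\psi$ are bounded and Lipschitz in $(z,v)$. By Lemma 2 they are admissible, with $\alpha=2p/(p-2)$.

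The space $\mathcal P$ is separable in the norm $\sup\,(|\eta|+|q|/c)(1+|z|+|v|)^{-1/2}$, and both sides of (2.11) are continuous in this norm. So for a.e. $(t,x)$, relation (2.11) holds for all pairs in $\mathcal P$ simultaneously.

We need an energy estimate. Suppose that smooth complex functions satisfy $f_s=-bg$ and $g_r=bf+H$. Then
$$\partial_z\frac{|f|^2+|g|^2}c+\partial_v\frac{|g|^2-|f|^2}c=\frac{-4b|f-g|^2+4\operatorname{Re}(H\bar g)}c.$$
Integrate over characteristic trapezoids based on $\{z=0\}$ and use $zb\ge0$. This gives
$$\sup_z\,c^{-1/2}\|(f,g)\|_{L^2_v}\le C\|(f,g)|_{z=0}\|_{L^2_v}+C\int c^{-1/2}\|H\|_{L^2_v}\,dz.\tag{5.1}$$

The system commutes with $\partial_v$. Hence any Cauchy data $(\eta,q)|_{u=0}\in C_c^\infty$ generate a pair in $\mathcal P$. Its value at $(r,s)$ depends only on the data between $r$ and $s$.

**Lemma 8.** *Let $h\in C_c^\infty(\xi,\infty)$ be real. For each $k\ge1$ there is a complex pair, with real and imaginary parts in $\mathcal P$, that vanishes for $r\le\xi$ and satisfies*
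$$f=e^{ikr}h(r)+O(\sqrt c/k),\qquad g=e^{ikr}\frac{b\,h(r)}{ik}+O(\sqrt c/k^2),$$
*uniformly in $k$ and on the state plane.*

*Proof.* Define $f_0=h(r)$, $g_0=0$, and recursively
$$g_{j+1}=bf_j-\partial_rg_j,\qquad f_{j+1}=-\int_r^s(bg_{j+1})(r,s')\,ds'.$$
These functions vanish for $r\notin\operatorname{supp}h$. By induction, $f_j$ and all its derivatives are bounded, while $g_j$ and all its derivatives are $O([z]^{-1})$. We look for
$$(f,g)=e^{ikr}\sum_{j=0}^3(ik)^{-j}(f_j,g_j)+(\hat f,\hat g).$$
The remainder must solve $\hat f_s=-b\hat g$ and $\hat g_r=b\hat f+H$, where $H=e^{ikr}(ik)^{-3}g_4$. Define it by the Volterra equations
$$\hat f=-\int_r^sb\hat g\,ds',\qquad\hat g=\int_\xi^r(b\hat f+H)\,dr'.$$
Picard iteration on bounded squares gives a smooth solution. It vanishes for $r\le\xi$, and $\hat f=0$ on $\{r=s\}$.

Integrate the identity $\partial_s|\hat f|^2+\partial_r|\hat g|^2=2\operatorname{Re}(H\bar{\hat g})$ over $\{\xi\le r\le r_1,\ r\le s\le M\}$:
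$$\int_{r_1}^M|\hat g(r_1,s)|^2ds+\int_\xi^{r_1}|\hat g(r,r)|^2dr\le2\iint|H||\hat g|.$$
Take the supremum over $r_1\le M$ and then let $M\to\infty$. We obtain
$$\|\hat g|_{z=0}\|_{L^2_v}\le C\|H\|_{L^1_rL^2_s}\le Ck^{-3}.$$
Since $\int c^{-1/2}[z]^{-1}dz<\infty$, estimate (5.1) gives $\|(\hat f,\hat g)\|_{L^2_v}\le C\sqrt c\,k^{-3}$.

The same argument applies to $\partial_v^j(\hat f,\hat g)$, with bound $C_j\sqrt c\,k^{j-3}$. The Sobolev embedding in $v$ then gives $|\partial_v^j(\hat f,\hat g)|\le C_j\sqrt c\,k^{j-2}$. ∎

We use DiPerna's reduction theorem [Di]: *if $\sigma$ is smooth, $\sigma'>0$ and $u\sigma''>0$ for $u\ne0$, then a compactly supported probability measure satisfying (2.11) for all smooth entropy pairs is a Dirac mass.*

**Proposition 9.** *Let $\nu$ be a probability measure with finite second moments in $(r,s)$ that satisfies (2.11) on $\mathcal P$. Then $\nu$ is a Dirac mass.*

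*Proof.* Let $V^\pm(\xi)\subset\mathbb R^2$ be the space of means of the pairs in $\mathcal P$ that vanish for $\pm(r-\xi)\le0$. By (2.11), every vector of $V^+(\xi)$ is parallel to every vector of $V^-(\xi)$. So at least one of the two spaces has dimension at most one.

Suppose this is $V^+(\xi)$. For the pair of Lemma 8, relation (2.11) gives
$$0=\langle f\bar g-\bar fg\rangle=\frac{2i}k\langle b\,h(r)^2\rangle+O(\langle c\rangle k^{-2}).$$
Let $k\to\infty$ and polarize in $h$. We find that the image of the signed measure $b\nu$ under $r$ vanishes on $(\xi,\infty)$. If instead $\dim V^-(\xi)\le1$, it vanishes on $(-\infty,\xi)$, by the symmetry $(r,s)\mapsto(-r,-s)$.

Since $\xi$ is arbitrary, this image has the form $\langle b\rangle\delta_{r_0}$. Likewise, the image of $b\nu$ under $s$ is $\langle b\rangle\delta_{s_0}$. Let $K$ be a compact interval containing $r_0$ and $s_0$. For $\xi\notin K$,
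$$0=\langle b(1_{r>\xi}-1_{s>\xi})\rangle=\big\langle|b|\,1_{\min(r,s)\le\xi<\max(r,s)}\big\rangle.$$
Thus the restriction of $\nu$ to $\{u\ne0\}$ is carried by the square $\{r,s\in K\}$.

Let $\nu_0$ be the restriction of $\nu$ to $\{u=0\}$. Apply (2.11) to the pairs with Cauchy data $(\phi,0)$ and $(0,\phi)$, where $\phi\in C_c^\infty(\mathbb R)$. If $\nu_0=\nu$, we get $\langle\phi(v)^2\rangle=\langle\phi(v)\rangle^2$ for every $\phi$, so $\nu$ is a Dirac mass.

Otherwise $\nu_0$ has mass less than one. Take $\phi$ supported outside $K$. The two pairs then vanish on the square, so $\int\phi^2d\nu_0=(\int\phi\,d\nu_0)^2$. Cauchy–Schwarz forces $\int\phi^2d\nu_0=0$. Hence $\nu$ is supported in the square. Every smooth entropy pair agrees there with a member of $\mathcal P$, obtained by cutting off its Cauchy data. DiPerna's theorem now applies. ∎

## 6. Proof of Theorem 1

Let $w$ be a limit as in (1.2), and pass to the subsequence of §2.4. By (2.3), $Lw_\varepsilon-\partial_tw_\varepsilon=-\varepsilon\partial_t^2w_\varepsilon\to0$ in $L^2$. Hence $\langle u\rangle=w_x$ and $\langle v\rangle=w_t$. Since $\sigma(0)=0$, Propositions 7 and 9 give
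$$\langle\sigma(u)\rangle=\sigma(\langle u\rangle)=\sigma(w_x)\qquad\text{a.e. in }\Omega.$$

The fields $\sigma(\nabla w_\varepsilon)$ are bounded in $L^{p'}$ on bounded subsets of $(0,\infty)\times\mathbb R^n$, including neighbourhoods of the axis $\{x=0\}$. We have identified their weak limit almost everywhere, so $\sigma(\nabla w_\varepsilon)\rightharpoonup\sigma(\nabla w)$ on all such sets.

By Rellich's theorem we may assume $w_\varepsilon\to w$ a.e. If $\mu>0$, the bound in $L^\ell$ then gives $|w_\varepsilon|^{\ell-2}w_\varepsilon\to|w|^{\ell-2}w$ in $L^1_{\rm loc}$. For a smooth compactly supported test function $\varphi$,
$$\mathcal B(w_\varepsilon,\varphi)=-\iint\partial_tw_\varepsilon\,(\varphi_t+2\varepsilon\varphi_{tt}+\varepsilon^2\varphi_{ttt})\longrightarrow-\iint w_t\varphi_t.$$
Passing to the limit in (2.4) proves (1.1). The initial conditions and (1.3) hold by [ST2, Theorem 2.4].

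Finally, a sequence converges locally in measure on the set where its Young measure is a Dirac mass. Up to null sets, this set contains $\{w_x\ne0\}$ in case (A) and is all of $\Omega$ in case (B). The argument applies to every subsequence of the sequence in (1.2), so the convergence holds along that whole sequence. ∎
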